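\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}{\textbf}
\newcommand{\Smash}{\wedge}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\he}{\simeq}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
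\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Spe}{\mathrm{Sp}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hEnd}{hEnd}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Finiteness properties of spectral enrichments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a finitely presented stable model category, the complex
bordism of the mapping spectrum between two compact objects descends to a
finitely generated Hopf algebroid of formal buds. In particular it has
finite projective dimension. This applies to the based and free loop
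spaces of finite complexes. We also show that at large heights the Morava
$K$-theory of such a model category is determined by a differential graded
algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dugger showed in \cite{D} that two objects $X$ and $Y$ of a stable,
combinatorial model category have a mapping spectrum $\Map(X,Y)$, and that
each object has a homotopy endomorphism ring spectrum $\hEnd(X)$. His
construction starts from a presentation of the model category by
generators and relations. In this generality there is no restriction on
what the invariants can be, since every ring spectrum is the endomorphism
ring of its own free module.

Here we ask what happens when the presentation is {\it finite\/}. The first
example is the category of spectra, where the mapping spectra between
compact objects are the finite spectra. A basic fact about a finite
spectrum $V$ is that $MU_*V$ depends on only finitely many of the
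generators of $MU_*$, and so has finite projective dimension \cite{Ad,CS}.
In geometric language, the associated sheaf on the stack of formal groups
comes from a stack of formal buds \cite{G}. This fails for $H\F_p$ and
for Eilenberg--MacLane spaces such as $K(\Z,3)$.

In other finitely presented model categories the mapping spectra are
usually infinite. They need not be bounded below or of finite type, and
their bordism modules need not be finitely generated. We prove that the
descent to formal buds holds for them anyway.

\subsection{An application}
Parametrized spectra over a finite complex $K$ form a finitely presented
homotopy theory, and $\Sigma^\infty_+\Omega K$ is one of its endomorphism
rings. In this case our results come with explicit bounds. No hypothesis
on the fundamental group is needed.

\begin{thm}
\label{th:loops}
Let $K$ be a connected finite complex of dimension at most $D$, where
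$D\geq 2$, and let $p$ be any prime.
\begin{enumerate}[(a)]
\item The $MU_*$-module $MU_*(\Omega K)$ has projective dimension at most
$D-1$.
\item If $D\leq 2p^{n+1}-n-2$, then $BP_*(\Omega K)$ has projective
dimension at most $n+1$.
\item If $p^n\geq D+2$, there is an isomorphism
\[ K(n)_*(\Omega K)\iso H_*(\Omega K;\F_p)\tens K(n)_* \]
which preserves the Pontryagin product and the coproduct.
\end{enumerate}
Moreover, the complex bordism of any homotopy pullback of finite complexes
has finite projective dimension. This includes the free loop space of $K$.
\end{thm}

\subsection{Statement of results}
Call a stable, combinatorial model category \dfn{finitely presented} if it
is equivalent to the modules over a spectral category with finitely many
objects and cells, localized at finitely many maps between finite modules.
The precise definition is in Section~\ref{se:present}. Modules over a
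ring spectrum with finitely many $A_\infty$-cells are an example, and the
cells may have any dimensions. Another is the category
$Sp^\Sigma(\mathcal U_+\cC/S)$ of \cite{D}, when $\cC$ is a finite poset
and $S$ is a finite set of maps between finite cell objects. Up to
retracts, these are the spectral analogs of the dg categories of finite
type from \cite{TV}.

Let $L_m\subset MU_*$ and $\Gamma_m\subset MU_*MU$ be the subrings
generated by the elements of degree at most $2m$. Thus
\[ L_m=\Z[x_1,\ldots,x_m] \qquad\text{and}\qquad
   \Gamma_m=L_m[b_1,\ldots,b_m]. \]
They form a sub-Hopf algebroid, which classifies formal $(m+1)$-buds and
their strict isomorphisms. The following is our main theorem.

\begin{thm}
\label{th:main}
Let $X$ and $Y$ be compact objects of a finitely presented stable model
category, and let $V=\Map(X,Y)$. For all sufficiently large $m$ there is
an $(L_m,\Gamma_m)$-comodule $V_m$ and an isomorphism of
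$MU_*MU$-comodules
\[ MU_*V\iso V_m\tens_{L_m}MU_*. \]
When $X=Y$, one can take $V_m$ to be a subring of $MU_*\hEnd(X)$.
\end{thm}

\begin{cor}
\label{co:dim}
The module $MU_*V$ has finite projective dimension. If $V$ is bounded
below, then $V_{(p)}\he\holim_n L_{E(n)}V$ for every prime $p$.
\end{cor}

For finite spectra the second assertion is the chromatic convergence
theorem of Hopkins and Ravenel \cite{R}. We deduce it from the first by a
theorem of Barthel \cite{Ba}.

Theorem~\ref{th:main} suggests that the spectral enrichment has nothing
new to say at large heights. The next result makes this precise. Write
$\cM_R$ for the homotopy theory of $R$-module objects in $\cM$.

\begin{thm}
\label{th:morava}
Let $\cM$ be a finitely presented stable model category, let $X$ be
compact, and put $A=\hEnd(X)$. The following hold for all but finitely
many pairs $(p,n)$ with $n\geq 1$.
\begin{enumerate}[(a)]
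\item There is a ring isomorphism $K(n)_*A\iso H_*(A;\F_p)\tens K(n)_*$.
\item The coaction on $H_*(A;\F_p)$ involves only the subalgebra of the
dual Steenrod algebra generated in degrees at most $2p^n-2$.
\item If $X$ is a generator, the compact objects of $\Ho(\cM_{K(n)})$ are
triangle equivalent to the perfect modules over the dga
$(A\Smash H\F_p)[v^{\pm 1}]$, where $|v|=2p^n-2$.
\end{enumerate}
\end{thm}

Part (b) shows that none of $H\Z$, $H\F_p$, $ku$, $BP$, or $MU$ is a
retract of such an $A$. Since $H\F_2$ has a single cell as an $E_2$-ring,
it also shows that the cells in our hypothesis have to be associative
ones.

\subsection{The method}
The ring spectrum $MU\tw m=MU/(x_{m+1},x_{m+2},\ldots)$ agrees with $MU$
below degree $2m+2$, while its coefficient ring has global dimension only
$m+1$. The gap between these two numbers grows with $m$. We use it to
lift $MU\tw m$-modules to $MU$-modules, in a way which is coherent
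through a range of about $m$ dimensions. An action of a finite cell
category involves only a bounded amount of coherence, so for large $m$ it
lifts along with the module. Applying this to the free module computes
$MU_*V$. To control the coaction we compare the two resulting lifts over
$MU\Smash MU$.

Playing a connectivity estimate against a homological dimension is the
idea behind the algebraicity theorems of Franke \cite{F} and
Patchkoria--Pstr\k{a}gowski \cite{PP}, and our use of Whitehead towers is
a filtered version of the technique in \cite{PP}. Those papers also treat
diagram categories, and Theorem~\ref{th:morava}(a,c) should be seen as an
extension of their results. They require coefficients which are sparse
and of finite homological dimension. The ring $MU_*$ is not sparse enough
and has infinite dimension. We get around this by filtering $MU$ by the
powers of $x_1,\ldots,x_m$ alone. For loop spaces,
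Theorem~\ref{th:morava}(b) is related to the results of Anick \cite{Ak}
and Menichi \cite{Me} on the vanishing of $p^k$th powers in cohomology.

We do not prove a converse: we do not know how to characterize the spectra
$V$ which occur in Theorem~\ref{th:main}.

\subsection{Organization of the paper}
Section~\ref{se:present} discusses finite presentations.
Section~\ref{se:filtered} introduces the filtered rings we need, and
Section~\ref{se:lift} uses them to lift diagrams. Theorem~\ref{th:main} is
proved in Section~\ref{se:main}, apart from one finiteness statement which
is left for Section~\ref{se:postponed}. Section~\ref{se:morava} deals with
Morava $K$-theory. The filtrations themselves are constructed in
Appendix~\ref{se:rees}.

\subsection{Terminology}
All of our statements are invariant under Quillen equivalence, so we work
in the underlying $\infty$-categories and use \cite{L1} for foundations.
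In particular, all limits and colimits are homotopy limits and colimits.
Ring spectra are $A_\infty$, and modules are right modules unless we say
otherwise. We write $\Map$ for mapping {\it spectra\/} and $[-,-]_*$ for
their homotopy groups. A spectrum is \dfn{$c$-connective} if its homotopy
vanishes below degree $c$. The superscript $\omega$ denotes compact
objects.

\section{Finite presentations}
\label{se:present}

This section defines the model categories we will study. The main point
is that cells of negative dimension can always be traded for a
localization.

\subsection{Basic definitions}
Let $B$ be a spectral category with a finite set of objects, and let $\cV$
be a presentable stable $\infty$-category. A \dfn{$B$-diagram} in $\cV$ is
a family of objects $M(x)$ together with a map of spectral categories
$B\ra\End(M)$, where $\End(M)(x,y)=\Map(M(x),M(y))$. Diagrams form a stable
$\infty$-category $\cV^B$, whose mapping spectra are denoted $\Map_B$.

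To \dfn{attach a $j$-cell} to $B$ along $\alpha\in\pi_{j-1}B(x,y)$ is to
form the pushout which freely adjoins a nullhomotopy of $\alpha$. A
diagram over the result is a $B$-diagram $M$ together with a nullhomotopy
of $\alpha_*\colon\Sigma^{j-1}M(x)\ra M(y)$. We call $B$ a \dfn{finite cell
category} if it is obtained from the initial spectral category on its
objects by attaching finitely many cells. It has \dfn{dimension at most
$d$} if every cell satisfies $0\leq j\leq d$. In that case the spectra
$B(x,y)$ are connective.

The free diagram $F_x=B(x,-)$ satisfies $\Map_B(F_x,M)\he M(x)$. A diagram
of spectra is \dfn{finite} if it is built from finitely many cells
$\Sigma^iF_x$. For $Z$ finite and $M\in\cV^B$ one has an object
$\Map_B(Z,M)$ of $\cV$. It is an iterated extension of the objects
$\Sigma^{-i}M(x)$, and its formation commutes with colimit-preserving
functors of $\cV$.

\begin{lemma}
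\label{le:cells}
Suppose $B$ has dimension at most $d$.
\begin{enumerate}[(a)]
\item If $G\ra G'$ is a map of spectral categories on the objects of $B$
with $d$-connective fibers, then every map $B\ra G'$ fixing the objects
lifts to $G$.
\item If $\Map(M(x),M'(y))$ is $c$-connective for all $x$ and $y$, then
$\Map_B(M,M')$ is $(c-d-1)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
Induct on the cells. In (a), the obstruction for a $j$-cell lies in
$\pi_{j-1}$ of a fiber. In (b), attaching a $j$-cell from $x$ to $y$
replaces $\Map_B(M,M')$ by the fiber of a map from it to
$\Map(\Sigma^jM(x),M'(y))$.
\end{proof}

\subsection{Localization}
For a finite diagram $Z$, let $\Spe^B/Z$ be the full subcategory of
diagrams $M$ with $\Map_B(Z,M)\he 0$. Call these diagrams \dfn{local}, and
write $\cL$ for the localization functor. It preserves colimits, so it
also acts on diagrams of $R$-modules and commutes with base change in $R$.
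Inverting finitely many maps between finite diagrams is the case where $Z$
is the wedge of their cofibers.

We will use the following form of the localization theorem \cite{N}. For
any ring spectrum $R$, the category $\Ho((\Spe^B/Z)_R^\omega)$ is the
idempotent completion of the Verdier quotient of the compact diagrams of
$R$-modules by the thick subcategory generated by $Z\Smash R$. Also, a map
$\cL X\ra\cL Y$ with $X$ and $Y$ finite is represented by a zig-zag
$X\ra Y'\leftarrow Y$ of finite diagrams, in which the second map is an
$\cL$-equivalence.

\begin{defn}
A stable, combinatorial model category is \dfn{finitely presented} if its
underlying $\infty$-category is equivalent to $\Spe^B/Z$, for some finite
cell category $B$ and some finite diagram $Z$.
\end{defn}

\begin{example}
\label{ex:loops}
Diagrams of spectra indexed by a finite simplicial set have the form
$\Spe^B$, with one $j$-cell for each nondegenerate $(j+1)$-simplex. This
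accounts for the presentations from \cite{D} mentioned in the
introduction.

Now let $K$ be a connected finite complex of dimension at most $D$, with
$D\geq 2$. We may assume it has one vertex. Extending a local system of
spectra over a $1$-cell amounts to giving an endomorphism with a left
inverse and a right inverse. Extending over a $(j+1)$-cell, for $j\geq 1$,
amounts to giving a nullhomotopy of a self-map of degree $j-1$. So the
ring spectrum $B=\Sigma^\infty_+\Omega K$ is a finite cell category of
dimension at most $D-1$.
\end{example}

Part of the next result is a spectral version of the fact that finite cell
dg categories are quotients of directed ones \cite{E}.

\begin{prop}
\label{pr:present}
Let $\cM$ be finitely presented and let $X\in\cM$ be compact. Then there
is a presentation $\cM\he\Spe^B/Z$ in which $B$ has dimension at most $d$
for some $d$, and in which $X$ is a retract of a suspension or
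desuspension of $\cL F_u$ for some object $u$.
\end{prop}

\begin{proof}
We begin with a construction. Suppose that $B$ has no negative cells, that
$Z$ is finite, and that $P\ra C$ is a map of finite diagrams. Enlarge $B$
to a category $B^+$ whose diagrams consist of a $B$-diagram $M$, a
spectrum $M(u)$, and a map
\[ g\colon\Sigma^aM(u)\ra\Map_B(C,M). \]
Building $g$ one cell of $C$ at a time shows that $B^+$ has one new
$(a+i)$-cell for each $i$-cell of $C$. For large $a$ it has no negative
cells. The fiber of $\Sigma^aM(u)\ra\Map_B(P,M)$ is corepresented by a
finite $B^+$-diagram. Localize at this diagram and at the one induced from
$Z$. The result is the category of objects $M\in\Spe^B/Z$ equipped with a
section of
\[ \Map_B(C,M)\ra\Map_B(P,M). \]

If $C$ is the cofiber of a map $f\colon P'\ra P$, such a section is the same
as a nullhomotopy of $f^*\colon\Map_B(P,M)\ra\Map_B(P',M)$. Now let $B_0$
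be an arbitrary finite cell category. By induction on its cells,
$\Spe^{B_0}\he\Spe^B/Z$ where $B$ has no negative cells, and each free
$B_0$-diagram is the localization of a finite $B$-diagram. Indeed, the next
attaching map is a map between shifts of free diagrams. It is therefore
represented by a map $f$ of finite $B$-diagrams, and the construction
applies. Every finite $B_0$-diagram is then the localization of a finite
$B$-diagram, so any further localization can be absorbed into $Z$.

Finally, $X$ is a retract of $\cL P$ for some finite $P$. Apply the
construction to the identity map of $P$. The category is unchanged, and
$\cL P$ becomes $\Sigma^{-a}\cL F_u$.
\end{proof}

\section{Filtered rings and reductions}
\label{se:filtered}

We will pass between two ring spectra $R$ and $R'$ by way of a filtered
ring which maps to both. This section sets up the language.

\subsection{Filtered spectra}
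A \dfn{filtered spectrum} is a sequence $\cdots\ra F^{w+1}\ra F^w\ra\cdots$
indexed by $\Z$. These are symmetric monoidal under Day convolution, and
the colimit $|F|$ and the associated graded $\gr F$ are symmetric monoidal
functors. Let $S\tw w$ be the filtered spectrum which is $S^w$ in
filtrations $\leq w$ and zero otherwise, and put $F\tw w=S\tw w\Smash F$.
The unit is $S\tw 0$. There is a natural map $\Sigma F\ra F\tw 1$ which is
an equivalence on colimits.

Define graded groups
\[ \Delta_jF=\bigoplus_w\pi_{w+j}F^w,\qquad \Delta F=\Delta_0F. \]
We call $F$ \dfn{$c$-connective} if $\Delta_jF=0$ for $j<c$. The connective
objects are generated under colimits and extensions by the $S\tw w$. They
define a $t$-structure with homotopy groups $\Delta_j$, and connectivity
adds under smash products. For connective modules over a connective
filtered ring one has
$\Delta(\bM\Smash_\bS\bT)\iso\Delta\bM\tens_{\Delta\bS}\Delta\bT$.

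The \dfn{Whitehead tower} $WT$ of a spectrum $T$ is given by
$(WT)^w=\tau_{\geq w}T$. It is the connective cover of the constant
filtered spectrum on $T$. If $T$ is a ring spectrum then $WT$ is a filtered
ring, with $\Delta WT=T_*$. Given a ring map $\bS\ra WT$ and an
$\bS$-module $\bM$, we obtain a $T$-module
\[ \bM_T=|\bM\Smash_\bS WT|. \]

\subsection{Resolved modules}
Let $\bS$ be a connective filtered ring. An $\bS$-module is \dfn{free} if it
is a sum of modules $\bS\tw w$, with the integers $w$ bounded below. It has
\dfn{length at most $\ell$} if it is a finite iterated extension of modules
$\Sigma^i\bP$, with $\bP$ free and $0\leq i\leq\ell$. If $\bC$ has length
at most $\ell$ and $\bM$ is $c$-connective, then $\Map_\bS(\bC,\bM)$ is
$(c-\ell)$-connective. This follows from the formula
$\Map_\bS(\bS\tw w,\bM)\he\Sigma^{-w}\bM^w$.

We say that $\bM$ is \dfn{$e$-resolved} if there are cofiber sequences
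\[ \bK_{i+1}\ra\bP_i\ra\bK_i\qquad(0\leq i\leq e) \]
which become short exact on applying $\Delta$, where $\bK_0=\bM$,
$\bK_{e+1}=0$, and the $\bP_i$ are free. Such a module has length at most
$e$.

\begin{lemma}
\label{le:flat}
Let $\bM$ be $e$-resolved, and let $\bS\ra WT$ be a ring map for which
$T_*$ is a flat left $\Delta\bS$-module. Then
\[ \bM\Smash_\bS WT\he W(\bM_T)\qquad\text{and}\qquad
   \pi_*(\bM_T)\iso\Delta\bM\tens_{\Delta\bS}T_*. \]
\end{lemma}

\begin{proof}
For every $j$ there is a natural map
\[ \Delta\bK\tens_{\Delta\bS}\Delta_jWT\ra\Delta_j(\bK\Smash_\bS WT), \]
which is an isomorphism when $\bK$ is free. The module $\Delta_jWT$ is zero
for $j<0$ and is a shift of $T_*$ otherwise, so it is flat. If the maps
are isomorphisms for $\bK_{i+1}$, then
$\bK_{i+1}\Smash_\bS WT\ra\bP_i\Smash_\bS WT$ is injective on every
$\Delta_j$. So they are isomorphisms for $\bK_i$, and by descending
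induction for $\bM$. It follows that the structure maps of
$\bM\Smash_\bS WT$ induce isomorphisms $\Delta_j\ra\Delta_{j+1}$ for
$j\geq 0$. This gives both statements.
\end{proof}

\begin{defn}
\label{de:reduction}
Let $N\geq 1$ and $e\geq 0$. A \dfn{reduction of type $(N,e)$} consists of
a map $R\ra R'$ of connective ring spectra, a connective filtered ring
$\bS$, and a ring map $\bS\ra WR$, subject to the following conditions.
\begin{enumerate}[(i)]
\item The maps $R\ra R'$ and $\bS\ra WR'$ have $N$-connective fibers. In
particular $\Delta\bS\iso R'_*$.
\item The ring $R_*$ is flat as a left module over $\Delta\bS\iso R'_*$.
\item The ring $R'_*$ is countable, and every bounded below graded
$R'_*$-module has a resolution of length at most $e$ by bounded below free
modules.
\end{enumerate}
\end{defn}

\begin{remark}
\label{re:nakayama}
Let $J$ be the fiber of $R\ra R'$. If $C$ is a bounded below $R$-module
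with $C\Smash_RR'\he 0$, then $C\he C\Smash_RJ$. As $J$ is $1$-connective,
$C\he 0$. So base change to $R'$ detects equivalences between bounded below
modules. We refer to this as Nakayama's lemma.
\end{remark}

\begin{example}
\label{ex:field}
Suppose $R$ is connective, $\pi_0R=\F_p$, and $\pi_iR=0$ for $0<i<N$. Then
$R\ra H\F_p$ is a reduction of type $(N,0)$, with $\bS=R\Smash S\tw 0$.
\end{example}

The examples that matter most come from the next result, which is proved
in Appendix~\ref{se:rees}.

\begin{prop}
\label{pr:rees}
Let $\Lambda$ be a connective $E_\infty$-ring with homotopy in even
degrees, and let $R\ra R'$ be a map of connective $\Lambda$-algebras with
$N$-connective fiber, $N\geq 1$. Suppose that $R'_*=k[y_1,\ldots,y_n]$,
where $k$ is a countable principal ideal domain and the $y_i$ are classes
of positive degree in $\Lambda_*$. Suppose also that $R_*$ is flat over
$k[y_1,\ldots,y_n]$. Then $R\ra R'$ is part of a reduction of type
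$(N,n+1)$, in which $\bS^w\he R$ for $w\leq 0$ and $\Delta\bS\ra R_*$ sends
$y_i$ to $y_i$.
\end{prop}

\begin{example}
\label{ex:MU}
A quotient of $\Lambda$ by a regular sequence admits the structure of a
$\Lambda$-algebra \cite{An}. This gives three families of reductions.
\begin{enumerate}[(a)]
\item The map $MU\ra MU\tw m$ has type $(2m+2,m+1)$, and
$\Delta\bS=L_m\subset MU_*$.
\item The map $BP\ra BP\tw n$ has type $(2p^{n+1}-2,n+1)$. Here we regard
$BP$ as a quotient of $\Lambda=MU_{(p)}$, and set
$BP\tw n=BP\Smash_\Lambda\Lambda/(v_{n+1},v_{n+2},\ldots)$.
\item Let $E=MU\Smash MU$ and $E'=E/(x_i,b_i\mid i>m)$. The map $E\ra E'$
has type $(2m+2,2m+1)$. We write $\bE$ for its filtered ring, so that
$\Delta\bE=\Gamma_m\subset E_*$.
\end{enumerate}
\end{example}

\section{Lifting diagrams}
\label{se:lift}

Throughout this section $B$ is a finite cell category of dimension at most
$d$, and $R\ra R'$ is a reduction of type $(N,e)$. We write $\bJ$ for the
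fiber of $\bS\ra WR'$. We will show that base change from $R$ to $R'$ has
an exact section once $N-e$ is a little larger than $d$.

\subsection{Objects and maps}
Let $M$ be a $B$-diagram of bounded below $R'$-modules. A \dfn{lift} of $M$
is a $B$-diagram $\bM$ of $e$-resolved $\bS$-modules together with an
equivalence $\bM_{R'}\he M$. Lemma~\ref{le:flat} gives
$\bM\Smash_\bS WR'\he WM$, and also
\begin{equation}
\label{eq:theta}
\Delta\bM(x)\iso\pi_*M(x),\qquad
\pi_*\bM_R(x)\iso\pi_*M(x)\tens_{R'_*}R_*.
\end{equation}

\begin{lemma}
\label{le:objects}
If $N-e\geq d$, then every $B$-diagram $M$ of bounded below $R'$-modules
has a lift.
\end{lemma}

\begin{proof}
First fix an object $x$. Realize a free resolution of $\pi_*M(x)$ by
cofiber sequences $K_{i+1}\ra P_i\ra K_i$ of $R'$-modules which are short
exact on homotopy, with $K_0=M(x)$ and $K_{e+1}=0$. Each $P_i$ lifts to a
free $\bS$-module $\bP_i$. Suppose that $K_{i+1}$ has an
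$(e-i-1)$-resolved lift $\bK_{i+1}$. The map $K_{i+1}\ra P_i$ gives a map
$\bK_{i+1}\ra WP_i$. It lifts to $\bP_i$, because the spectrum
$\Map_\bS(\bK_{i+1},\bP_i\Smash_\bS\bJ)$ is connective. The lifted map is
injective on $\Delta$ by (\ref{eq:theta}), so its cofiber is an
$(e-i)$-resolved lift of $K_i$. Starting from $\bK_e=\bP_e$, we arrive at a
lift $\bM(x)$ of $M(x)$.

It remains to lift the action. The spectral categories $\End(WM)$ and
$\End(M)$ have the same connective cover. Since $B$ is connective, its
action on $M$ lifts to $\End(WM)$. The fibers of $\End(\bM)\ra\End(WM)$ are
the spectra
\[ \Map_\bS\bigl(\bM(x),\bM(y)\Smash_\bS\bJ\bigr), \]
and these are $(N-e)$-connective. Now apply Lemma~\ref{le:cells}(a).
\end{proof}

\begin{cor}
\label{co:free}
If $N-e\geq d$, then $R_*B(x,y)\iso R'_*B(x,y)\tens_{R'_*}R_*$ as
$R_*$-modules.
\end{cor}

\begin{proof}
Let $\bM$ be a lift of $F_x\Smash R'$. The class $1\in\Delta\bM(x)$ gives a
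map $F_x\Smash R\ra\bM_R$. It is an equivalence by Nakayama's lemma, so the
result follows from (\ref{eq:theta}).
\end{proof}

\begin{lemma}
\label{le:maps}
Let $\bM$ be a lift of $M$, and let $\bC$ be a $B$-diagram of $\bS$-modules
of length at most $\ell$. If $N\geq\ell+d+2$, then
$[\bC,\bM]\ra[\bC_{R'},M]$ is a bijection.
\end{lemma}

\begin{proof}
Since $B$ and $\bS$ are connective, diagrams of $\bS$-modules have an
objectwise $t$-structure. The diagram $\bC$ is connective, and $WM$ is the
connective cover of the constant filtered diagram on $M$. So
$[\bC,WM]\iso[\bC_{R'},M]$. The fiber of
$\Map_B(\bC,\bM)\ra\Map_B(\bC,WM)$ is $\Map_B(\bC,\bM\Smash_\bS\bJ)$. By
Lemma~\ref{le:cells}(b) it is $(N-\ell-d-1)$-connective, and
$N-\ell-d-1\geq 1$.
\end{proof}

Note that $e$ does not appear in the hypothesis of this lemma. That will
matter when we apply it to Example~\ref{ex:MU}(c).

\subsection{The section}
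Let $\cD_R$ and $\cD_{R'}$ be the homotopy categories of $B$-diagrams of
bounded below modules over $R$ and $R'$. Assume that $N-e\geq d+3$. Choose a
lift of each $M\in\cD_{R'}$ and set $\sigma M=\bM_R$. By
Lemma~\ref{le:maps} this defines an additive functor
\[ \sigma\colon\cD_{R'}\ra\cD_R, \]
independent of the choices up to canonical isomorphism. It satisfies
$\sigma M\Smash_RR'\iso M$. It commutes with suspension, since $\bM\tw 1$
is a lift of $\Sigma M$. Formula (\ref{eq:theta}) becomes a natural
isomorphism
\[ \theta\colon\pi_*M(x)\tens_{R'_*}R_*\ra\pi_*(\sigma M)(x), \]
compatible with suspension. In particular, $\sigma$ preserves connectivity.

\begin{prop}
The functor $\sigma$ is exact.
\end{prop}

\begin{proof}
Given a map $M_1\ra M_2$, lift it to $\bM_1\ra\bM_2$ and let $\bC$ be the
cofiber. Put $M_3=\bC_{R'}$. We get a distinguished triangle
$M_1\ra M_2\ra M_3\ra\Sigma M_1$, and every distinguished triangle is
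isomorphic to one of this form.

The values of $\bC$ have length at most $e+1$. So Lemma~\ref{le:maps} gives
a map $c\colon\bC\ra\bM_3$ covering the identity of $M_3$, and $c_R$ is an
equivalence by Nakayama's lemma. The composite $\bM_2\ra\bC\ra\bM_3$ is the
lift of $M_2\ra M_3$. The two composites
\[ \bC\ra\bM_3\ra\bM_1\tw 1\qquad\text{and}\qquad
   \bC\ra\Sigma\bM_1\ra\bM_1\tw 1 \]
cover the same map $M_3\ra\Sigma M_1$, so they agree by
Lemma~\ref{le:maps}. Thus $c_R$ identifies the image of our triangle under
$\sigma$ with the cofiber triangle of $(\bM_1)_R\ra(\bM_2)_R$.
\end{proof}

To pass to localizations we need to know how $\sigma$ treats finite
diagrams.

\begin{lemma}
\label{le:finite}
Fix an interval $[a,a+b]$, and assume also that $N-e\geq b+2$. Let $X$
range over the finite diagrams whose cells have dimensions in this
interval.
\begin{enumerate}[(a)]
\item There is a unique isomorphism $X\Smash R\ra\sigma(X\Smash R')$
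covering the identity of $X\Smash R'$, and it is natural in $X$.
\item There are isomorphisms
$[X,\sigma M]_*\iso[X,M]_*\tens_{R'_*}R_*$, natural in $M\in\cD_{R'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ also has cells in the interval, the fiber of
$\sigma(Y\Smash R')\ra Y\Smash R'$ is $(N+a)$-connective. As $N>b$, the map
$[X,\sigma(Y\Smash R')]\ra[X,Y\Smash R']$ is a bijection. This gives the map
in (a), along with its uniqueness and naturality. It is an isomorphism by
Nakayama's lemma.

For (b) we may shift $X$ so that the interval is $[-b,0]$. Then the
$\bS$-module $\bC=\Map_B(X,\bM)$ has length at most $e+b$. It satisfies
$\bC_R\he\Map_B(X,\sigma M)$ and $\bC_{R'}\he\Map_B(X,M)$. Let $\bH$ be a
lift of the $R'$-module $\bC_{R'}$. Lemma~\ref{le:maps}, applied to the
category with one object and no cells, gives a unique map $\bC\ra\bH$
covering the identity. By uniqueness it is natural in $M$. It induces an
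equivalence $\bC_R\he\bH_R$, and we conclude by (\ref{eq:theta}).
\end{proof}

\section{The main results}
\label{se:main}

We now carry the section over to an arbitrary finitely presented model
category. This determines $MU_*V$ as a module. A second use of
Lemma~\ref{le:maps} then determines the coaction.

\begin{thm}
\label{th:section}
Let $\cM$ be finitely presented and let $X\in\cM$ be compact. There is an
integer $c$ with the following property. For every reduction $R\ra R'$ of
type $(N,e)$ with $N-e\geq c$, there is an exact functor
\[ \sigma\colon\Ho(\cM_{R'}^\omega)\ra\Ho(\cM_R^\omega), \]
a natural isomorphism $\sigma M\Smash_RR'\iso M$, and a compatible
isomorphism $\sigma(X\Smash R')\iso X\Smash R$. For every $M$, the formula
$a\tens r\mapsto\sigma(a)r$ defines an isomorphism
\[ [X,M]_*\tens_{R'_*}R_*\ra[X,\sigma M]_*. \]
\end{thm}

\begin{proof}
Choose a presentation as in Proposition~\ref{pr:present}. After a shift,
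$X$ is the image of an idempotent $\epsilon$ of $\cL F_u$. Represent
$\epsilon$ by a zig-zag $F_u\ra Y\leftarrow F_u$ with $Y$ finite. Choose an
interval of length $b$ containing $0$ and the dimensions of all cells of
$Y$ and $Z$. Let $c=\max(d+3,b+2)$.

By Lemma~\ref{le:finite}(a), the functor $\sigma$ of
Section~\ref{se:lift} takes $F_x\Smash R'$ to $F_x\Smash R$ and
$Z\Smash R'$ to $Z\Smash R$. Being exact, it preserves compact diagrams and
descends to the Verdier quotients. It then extends to an exact functor of
their idempotent completions \cite{BS}. This is the functor we want. The
naturality in Lemma~\ref{le:finite}(a) shows that it takes
$\epsilon\Smash R'$ to $\epsilon\Smash R$. Hence it takes $X\Smash R'$ to
$X\Smash R$.

By passage to retracts, it suffices to prove the last assertion when
$X=\cL F_u$ and $M=\cL M_0$ for a compact diagram $M_0$. The groups
$[Z,M']_*$ are countable for all compact diagrams $M'$ of $R'$-modules. So,
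killing one class at a time, we can find a sequence of compact diagrams
\begin{equation}
\label{eq:sequence}
 M_0\ra M_1\ra M_2\ra\cdots
\end{equation}
whose cofibers are shifts of $Z\Smash R'$, and with $\colim_i[Z,M_i]_*=0$.
Its colimit is $\cL M_0$. The maps $\sigma M_i\ra\sigma M_{i+1}$ have shifts
of $Z\Smash R$ as cofibers, and $\colim_i[Z,\sigma M_i]_*=0$ by
Lemma~\ref{le:finite}(b). Therefore $\colim_i\sigma M_i\he\cL\sigma M_0$.

The isomorphism $F_u\Smash R\ra\sigma(F_u\Smash R')$ sends $1$ to
$\theta(1\tens 1)$, by uniqueness. Since $\theta$ is natural, it follows
that $\sigma(a)=\theta(a\tens 1)$ for every $a\in[F_u,M_i]_*$. So the map in
the statement is the colimit of the isomorphisms $\theta$ for the $M_i$.
\end{proof}

Since $X$ is compact, the graded endomorphism ring of $X\Smash R$ is
$R_*\hEnd(X)$. Taking $M=X\Smash R'$ therefore gives the following.

\begin{cor}
\label{co:section}
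Let $A=\hEnd(X)$. If $N-e\geq c$, then $R_*A\ra R'_*A$ has a section $s$
which is an $R'_*$-linear ring map, and which induces an isomorphism
$R'_*A\tens_{R'_*}R_*\iso R_*A$.
\end{cor}

\subsection{The coaction}
Recall that $E=MU\Smash MU$. The left unit identifies $E_*V$ with
$MU_*V\tens_{MU_*}E_*$, and the coaction is then the map
$\eta_R\colon MU_*V\ra E_*V$ induced by the right unit.

The filtration on $MU$ depends on a choice of generators, and we have no
reason to think that $\eta_R$ respects it. The following result lets us
avoid the issue, at the cost of increasing $m$. Call a filtered ring
\dfn{finite} if it is obtained from $S\tw 0$ by attaching finitely many
$A_\infty$-cells $\Sigma^jS\tw w$ with $j\geq 0$.

\begin{prop}
\label{pr:skeleton}
The map $MU\ra MU\tw m$ is part of a reduction of type $(2m+2,m+1)$ in which
$\bS$ is finite and $\Delta\bS=L_m\subset MU_*$.
\end{prop}

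The proof is given in Section~\ref{se:postponed}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
First suppose that $V=A=\hEnd(\cL F_u)$, in a presentation where $B$ has
dimension at most $d$. Let $c\geq d+3$ be as in Theorem~\ref{th:section},
choose $m$ with $m+1\geq c$, and use the reduction from
Proposition~\ref{pr:skeleton}. Let $A_m\subset MU_*A$ be the image of the
section $s$. By Corollary~\ref{co:section} it is an $L_m$-subalgebra, and
$MU_*A\iso A_m\tens_{L_m}MU_*$. We claim that for all large $k$,
\begin{equation}
\label{eq:claim}
 \eta_R(A_m)\subset\eta_L(A_m)\cdot\Gamma_k.
\end{equation}

Choose $k\geq m$ so that every cell $\Sigma^jS\tw w$ of $\bS$ has
$w+j\leq 2k+1$. Let $E\ra E'$ and $\bE$ be as in Example~\ref{ex:MU}(c),
with $k$ in place of $m$. For every $w$, both of the maps
\[ \bE^w\ra\tau_{\geq w}E'\qquad\text{and}\qquad
   \tau_{\geq w}E\ra\tau_{\geq w}E' \]
have $(2k+2)$-connective fibers. For the first map this uses
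Definition~\ref{de:reduction}(i) when $w\geq 0$, and $\bE^w\he E$ when
$w\leq 0$. So the fiber of $\bE^w\ra\tau_{\geq w}E$ is $(2k+1)$-connective.
The obstruction to lifting a ring map $\bS\ra WE$ to $\bE$ over a cell
$\Sigma^jS\tw w$ lies in $\pi_{w+j-1}$ of that fiber, which is zero. Hence
the two maps $\bS\ra WMU\ra WE$ given by $\eta_L$ and $\eta_R$ lift to ring
maps
\[ \lambda,\rho\colon\bS\ra\bE. \]
On $\Delta$ these are the two units $L_m\ra\Gamma_k$, both of which are
flat.

Take the sequence (\ref{eq:sequence}) with $M_0=F_u\Smash MU\tw m$, and let
$\bM_i$ be the chosen lift of $M_i$. Let $\bM_i^\lambda$ and $\bM_i^\rho$
be its base changes to $\bE$. By flatness their values are
$(m+1)$-resolved. Put
\[ P_i=(\bM_i^\lambda)_E=\sigma M_i\Smash_{\eta_L}E
\qquad\text{and}\qquad
   Q_i=(\bM_i^\rho)_E=\sigma M_i\Smash_{\eta_R}E. \]
These are compact diagrams of $E$-modules. The image of $1$ in
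$\pi_0M_i(u)$ gives distinguished elements of $\Delta\bM_i^\lambda(u)$ and
$\Delta\bM_i^\rho(u)$. The resulting maps from $F_u\Smash E$ to $P_i$ and
to $Q_i$ are $\cL$-equivalences, and we use them to identify
$\pi_*(\cL P_i)(u)$ and $\pi_*(\cL Q_i)(u)$ with $E_*A$.

Fix $i$. The diagram $\colim_jP_j\Smash_EE'$ is local, because
$\colim_j\sigma M_j$ is. So the map from $F_u\Smash E'$ to this colimit
extends over $Q_i\Smash_EE'$. By compactness we obtain, for some $j$, a map
\[ Q_i\Smash_EE'\ra P_j\Smash_EE' \]
under $F_u\Smash E'$. Since $2k+2\geq(m+1)+d+2$, Lemma~\ref{le:maps} for the
reduction $E\ra E'$ lifts it to a map
\[ h\colon\bM_i^\rho\ra\bM_j^\lambda. \]
The map $h$ preserves the distinguished elements, since by
(\ref{eq:theta}) this can be checked over $E'$. So $h_E$ is a map under
$F_u\Smash E$, and $\cL h_E$ induces the identity of $E_*A$.

Every element of $A_m$ is the image $\bar a$ of some $a\in\Delta\bM_i(u)$,
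for some $i$. The class $\eta_R(\bar a)\in E_*A$ is the image of
$a\tens 1\in\Delta\bM_i^\rho(u)$. By the previous paragraph it is also the
image of
\[ h(a\tens 1)\in\Delta\bM_j^\lambda(u)
   \iso\Delta\bM_j(u)\tens_{\eta_L}\Gamma_k. \]
This proves (\ref{eq:claim}).

Now put $A_k=A_m\cdot L_k$. This is a subring of $MU_*A$, and
$MU_*A\iso A_k\tens_{L_k}MU_*$. As $\eta_R(L_k)\subset\Gamma_k$, the
coaction carries $A_k$ into $A_k\tens_{L_k}\Gamma_k$. The comodule axioms
are inherited from $MU_*A$. This proves the theorem for $\cL F_u$.

In general, apply Proposition~\ref{pr:present} to $X\vee Y$. After a shift,
$X$ and $Y$ are the images of idempotents $\epsilon_X$ and $\epsilon_Y$ in
$\pi_0A$. Their Hurewicz images are primitive, and they lie in $A_k$ once
$k$ is large. So $V_k=\epsilon_YA_k\epsilon_X$ has the required properties.
If $X=Y$ we use the same idempotent on both sides, and get a subring.
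\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dim}]
The ring $L_m$ has global dimension $m+1$ and $MU_*$ is free over it, so
$MU_*V$ has projective dimension at most $m+1$. The same then holds for
$BP_*V$, since it is a $BP_*$-summand of $MU_*V_{(p)}$ and
$\pi_*MU_{(p)}$ is free over $BP_*$. Barthel's theorem \cite{Ba} says that
a connective $p$-local spectrum whose $BP$-homology has finite projective
dimension is the limit of its chromatic tower. Apply it to a suspension of
$V_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loops}, except for part (c)]
By Example~\ref{ex:loops}, the ring $B=\Sigma^\infty_+\Omega K$ has
dimension at most $d=D-1$. Part (a) follows from Corollary~\ref{co:free}
and Example~\ref{ex:MU}(a), with $m=D-2$. For (b) use
Example~\ref{ex:MU}(b), where $N-e=2p^{n+1}-n-3$.

Let $K_1\ra K\leftarrow K_2$ be maps of finite complexes; we may assume $K$
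is connected. If $G_i$ is the homotopy fiber of $K_i\ra K$, then
$\Sigma^\infty_+G_i$ is a finite $B$-module, with one cell for each cell of
$K_i$. The suspension spectrum of the homotopy pullback is
$\Sigma^\infty_+G_1\Smash_B\Sigma^\infty_+G_2$. This is the spectrum of maps
from the dual of the first module to the second, so Corollary~\ref{co:dim}
applies. The free loop space is the pullback of the diagonal
$K\ra K\times K$ along itself.
\end{proof}

\section{A postponed proof}
\label{se:postponed}

This section proves Proposition~\ref{pr:skeleton}. Let $\bR$ be the
filtered ring for $MU\ra MU\tw m$ constructed in Appendix~\ref{se:rees}, so
that $\Delta\bR=L_m$. It is enough to find a finite filtered ring $\bS$ and
a map $\bS\ra\bR$ with $(2m+2)$-connective fiber. We attach cells in the
usual way, and the only issue is to see that finitely many suffice.

\begin{lemma}
\label{le:fg}
If $\bT$ is an $\bR$-bimodule built from finitely many shifts of the free
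bimodule $\bR\Smash\bR$, then each $\Delta_j\bT$ is a finitely generated
$L_m\tens L_m$-module.
\end{lemma}

\begin{proof}
The ring $L_m\tens L_m$ is noetherian, so we may assume
$\bT=\bR\Smash\bR$. Put $U=MU/(x_1,\ldots,x_m)$. Formula (\ref{eq:gr}) gives
\[ \bigoplus_w\pi_{w+j}\gr^w\bT\iso L_m\tens\pi_j(U\Smash U)\tens L_m, \]
which is finitely generated because $U$ has finite type. The cofiber
sequences $\bT^{w+1}\ra\bT^w\ra\gr^w\bT$ give exact sequences of bimodules
\[ \Delta_{j-1}\bT\ra\Delta_j\bT\ra\bigoplus_w\pi_{w+j}\gr^w\bT. \]
As $\Delta_{-1}\bT=0$, the lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:skeleton}]
Map the free filtered ring on $S\tw 2,S\tw 4,\ldots,S\tw{2m}$ to $\bR$ using
the generators of $L_m$, and attach cells to kill their commutators. This
gives a finite ring $\bS$ and a map $\bS\ra\bR$ which is an isomorphism on
$\Delta$. The cofiber $\bR/\bS$ is $1$-connective.

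Suppose that $\bS$ is finite, that $\Delta\bS\iso\Delta\bR$, and that
$\bR/\bS$ is $j$-connective for some $j\geq 1$. The fiber of the
multiplication $\bS\Smash\bS\ra\bS$ has one free bimodule cell for each cell
of $\bS$. So Lemma~\ref{le:fg} applies to $\bT=\bR\Smash_\bS\bR$. The
cofiber sequence
\[ \bR\ra\bT\ra(\bR/\bS)\Smash_\bS\bR \]
is split by the multiplication of $\bR$. On the third term, $\Delta_j$ is
the bimodule $\Delta_j(\bR/\bS)$. This bimodule is therefore a quotient of
$\Delta_j\bT$, and is finitely generated.

Attach a cell $\Sigma^jS\tw w$ to $\bS$ for each of its generators, and call
the result $\bS'$. The map $\bS'/\bS\ra\bR/\bS$ is a map of $j$-connective
objects which is surjective on $\Delta_j$. So $\bR/\bS'$ is
$(j+1)$-connective, and $\Delta\bS'\iso\Delta\bR$. After finitely many steps
the fiber of the map to $\bR$ is $(2m+2)$-connective.
\end{proof}

\section{Large heights: Morava $K$-theory and dgas}
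\label{se:morava}

Here we apply Theorem~\ref{th:section} to reductions whose target is an
$H\F_p$-algebra. Fix $(p,n)$, put $t=2p^n-2$, and assume that $t>c$. This
excludes only finitely many pairs. We regard connective Morava $K$-theory
$k(n)$ as an $MU$-algebra, using \cite{An} again.

\begin{proof}[Proof of Theorem~\ref{th:morava}(a)]
By Example~\ref{ex:field}, the map $k(n)\ra H\F_p$ is a reduction of type
$(t,0)$. The class $v_n$ comes from $MU_*$, so it is central in $k(n)_*A$.
Corollary~\ref{co:section} therefore gives a ring isomorphism
$k(n)_*A\iso H_*(A;\F_p)[v_n]$. Now invert $v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morava}(b)]
We use the ring spectrum $y(n)$ of \cite{MRS}, which is a Thom spectrum over
$\Omega J_{p^n-1}S^2$. It has $\pi_0y(n)=\F_p$ and $\pi_iy(n)=0$ for
$0<i<t$. Its mod $p$ homology is the subalgebra of the dual Steenrod algebra
generated in degrees at most $t$. By Example~\ref{ex:field} and
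Corollary~\ref{co:section}, every class in $H_*(A;\F_p)$ comes from
$\pi_*(A\Smash y(n))$. Its coaction then comes from
\[ \pi_*(A\Smash H\F_p\Smash y(n))\iso H_*(A;\F_p)\tens H_*(y(n);\F_p).
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morava}(c)]
Let $S[v]$ be the free ring spectrum on a class of degree $t$, and put
\[ R=k(n)\Smash S[v],\qquad R'=H\F_p\Smash S[v]. \]
Let $\bS$ be the smash product of $k(n)$ with the free filtered ring on
$S\tw t$. This gives a reduction of type $(t,1)$, with $R_*=\F_p[v_n,v]$ and
$R'_*=\F_p[v]$. Since $k(n)$ is an $MU$-algebra, there is a ring map
$R\ra k(n)\Smash MU\ra k(n)$ sending $v$ to $v_n$. Consider the exact
functor
\[ \Phi\colon\Ho(\cM_{R'}^\omega)\ra\Ho(\cM_{k(n)}^\omega),\qquad
   \Phi M=\sigma M\Smash_Rk(n). \]
It takes $X\Smash R'$ to $X\Smash k(n)$.

Theorem~\ref{th:section} identifies $[X,\sigma M]_*$ with $[X,M]_*[v_n]$.
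On this module $v-v_n$ acts injectively, with cokernel $[X,M]_*$. As $k(n)$
is the cofiber of $v-v_n$ on $R$, the functor $\Phi$ induces isomorphisms
\[ [X,M]_*\iso[X,\Phi M]_* \]
which carry the action of $v$ to that of $v_n$. Both categories are
idempotent complete, and each is the thick closure of the free module on
$X$. So $\Phi$ is an equivalence.

A compact object $M$ dies on inverting $v$ exactly when $[X,M]_*$ is
$v$-power torsion, and likewise for $v_n$. Thus $\Phi$ matches up these two
thick subcategories. Passing to Verdier quotients and idempotent
completions gives
\[ \Ho(\cM_{R'[v^{-1}]}^\omega)\he\Ho(\cM_{K(n)}^\omega). \]
The left side is the category of perfect modules over
$A\Smash R'[v^{-1}]$, which is the dga in the statement.
\end{proof}

\begin{remark}
Unless both sides are zero, this equivalence does not come from a Quillen
equivalence. The invariant of \cite{D} tells them apart: the spectrum
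$A\Smash K(n)$ is $H\F_p$-acyclic, whereas every homotopy endomorphism
spectrum on the algebraic side is an $H\F_p$-module.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:loops}(c)]
The rings $\Sigma^\infty_+\Omega K$ and $\Sigma^\infty_+\Omega(K\times K)$
have dimension at most $d=2D-1$, and our hypothesis says that $t\geq d+3$.
No localization is involved, so in the proof of Theorem~\ref{th:section} we
may take $c=d+3$. For both rings we get a multiplicative section $s$ from
mod $p$ homology to $k(n)$-homology. As in the proof of
Theorem~\ref{th:morava}(a), this gives the isomorphism of rings.

The sections commute with any map $f\colon B_1\ra B_2$ between these rings.
To see this, let $\bM_i$ be the lift of $B_i\Smash H\F_p$.
Lemma~\ref{le:maps} lifts $f\Smash H\F_p$ to a map of $B_1$-diagrams
$\bM_1\ra f^*\bM_2$. It preserves the class $1$, so over $k(n)$ it is the map
$f\Smash k(n)$. Applying $\Delta$ gives $sf_*=f_*s$.

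In particular, $s$ commutes with the maps induced by the diagonal and by the
two inclusions $i_1,i_2\colon K\ra K\times K$. The cross product of $a$ and
$b$ is $i_{1*}(a)\,i_{2*}(b)$, so it is preserved by $s$. Therefore the
coproduct is preserved too.
\end{proof}

\appendix

\section{Rees algebras}
\label{se:rees}

In this appendix we construct the filtration of an algebra by the powers of
finitely many central classes, and prove Proposition~\ref{pr:rees}.

We need one fact from the literature. For $t>0$ even, the free ring spectrum
$S[y]$ on a class of degree $t$ refines to a graded $E_2$-ring, with $y$ in
weight $t$. It is built from $E_2$-cells of even dimension. Consequently, if
$\Lambda$ is an $E_2$-ring with homotopy in even degrees, every class in
$\pi_t\Lambda$ is the image of $y$ under some $E_2$-map $S[y]\ra\Lambda$.
See \cite[Sec.~3]{ABM}, which builds on \cite{L2}.

\begin{proof}[Proof of Proposition~\ref{pr:rees}]
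The grading on $S[y]$ determines a filtered $E_2$-ring $P$ with
\[ P^w=\bigvee_{i\geq 0,\ ti\geq w}S^{ti}. \]
Since $P^0=S[y]$, it is an algebra in filtered $S[y]$-modules. For
$w\geq 0$ the module $P^w$ is free on $y^{\lceil w/t\rceil}$. Base change
along an $E_2$-map is a monoidal functor. So a class $y\in\pi_t\Lambda$
gives a connective filtered $\Lambda$-algebra
$\Lambda_y=P\Smash_{S[y]}\Lambda$. It is $\Lambda$ in filtrations $\leq 0$.
Its associated graded is $\Sigma^{ti}\Lambda/y$ in weight $ti$ for
$i\geq 0$, and is zero in other weights. Multiplication by
$y\in\Delta\Lambda_y$ identifies each of these pieces with the next.

Define
\[ \bS=R\Smash_\Lambda\Lambda_{y_1}\Smash_\Lambda\cdots
   \Smash_\Lambda\Lambda_{y_n}, \]
and define $\bS'$ in the same way using $R'$. These are connective filtered
rings with colimits $R$ and $R'$, so they map to $WR$ and $WR'$. We have
\begin{equation}
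\label{eq:gr}
 \gr^w\bS\he\bigvee_\mu\Sigma^wR/(y_1,\ldots,y_n),
\end{equation}
where $\mu$ runs over the monomials of degree $w$ in $y_1,\ldots,y_n$. In
particular $\bS^w\he R$ for $w\leq 0$.

The same formula holds for $\bS'$, and $R'/(y_1,\ldots,y_n)\he Hk$. So
$\gr^w\bS'$ has homotopy only in degree $w$. A connective filtered spectrum
with this property is the Whitehead tower of its colimit, and therefore
$\bS'\he WR'$. The fiber of $\bS\ra\bS'$ is obtained by smashing the fiber
of $R\ra R'$ with the connective objects $\Lambda_{y_i}$, so it is
$N$-connective.

This verifies Definition~\ref{de:reduction}(i). The map $\Delta\bS\ra R_*$
sends $y_i$ to $y_i$ by construction, so (ii) holds by hypothesis. For
(iii), the ring $k[y_1,\ldots,y_n]$ has global dimension at most $n+1$, and
its bounded below graded projective modules are free.
\end{proof}

\end{document}
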